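\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Construction}{Construction}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\cV}{\mathcal V}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{Real nodal curves through mixed point configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $d(d+3)/2-\delta$ points in general position in the plane, invariant under conjugation, of which a fixed positive proportion are real. We prove that for every $\delta\le c\,d^{3/2}/\log d$ they lie on an irreducible real curve of degree $d$ with $\delta$ hyperbolic nodes. The points need not be close to a tropical limit, and the conjugate pairs may lie anywhere. The Welschinger count is not invariant in this setting. We replace it by a weight modulo $2$, adapted to the configuration, whose sum over the curves through the points is odd. We then use polynomial partitioning to make this weight vanish on reducible curves.
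\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Finitely many irreducible plane curves of degree $d$ and genus $g$ pass through $3d+g-1$ points in general position. When the configuration is invariant under conjugation, the first question is whether any of them is real.

In genus $0$, the main tool is Welschinger's signed count \cite{We}, which does not depend on the position of the points. Itenberg, Kharlamov and Shustin \cite{IKS1} showed that it is positive for totally real configurations, so real rational curves through such configurations always exist. They also showed that the signed count of elliptic curves is not invariant, and left the problem in positive genus open.

Two classical arguments survive in positive genus. A real curve exists if the complex count is odd, and curves with one node can be found by computing the Euler characteristic of a pencil, see \cite{DK} and \cite[Section 4]{IKS1}. Invariant counts are known for certain del Pezzo surfaces with disconnected real part \cite{Sh}, and in low genus for certain conditions on a toric boundary \cite{IS}.

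Tropical methods apply in every genus, but only to special configurations. For real points close to the tropical limit, the signed count is computable and constant \cite{Mi,IKS2}. Shustin and Sinichkin \cite{SS} extended this to conjugate pairs lying on the toric boundary. They also found that a single conjugate pair in the interior destroys the invariance, even near the tropical limit.

\subsection{Main results}
We prove existence for arbitrary configurations in general position, with no restriction on the location of the conjugate pairs. A node of a real curve is \emph{hyperbolic} if both of its branches are real.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is $c>0$ with the following property. Let $d\ge3$ and
\[
0\le\delta\le c\,\frac{d^{3/2}}{\log d},\qquad g=\binom{d-1}{2}-\delta .
\]
Let $\bw\subset\mathbb{CP}^2$ be a conjugation invariant set of $3d+g-1$ points in general position, at least $\varepsilon d^2$ of which are real. Then $\bw$ lies on an irreducible real curve of degree $d$ and genus $g$ whose singular points are $\delta$ hyperbolic nodes.
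\end{theorem}

Every sufficiently large genus occurs here, since $\delta\le d-3$ for the least degree admitting that genus. The theorem does not settle the whole problem: it does not reach fixed $g$ with $d\to\infty$, and it produces one curve, not many.

The proof attaches a weight in $\Z/2$ to each curve with hyperbolic nodes. The weight depends on choices made after $\bw$ is given, so it is not an invariant in Welschinger's sense. Its sum over the curves through $\bw$ is nevertheless odd (Proposition~\ref{prop:parity}).

The main difficulty is irreducibility. Curves with a component of degree $e$ pass through $\bw$ as soon as $\delta\ge e(d-e)$, and they could account for the odd sum. In our range such components occur in an unbounded number of degrees. We show that a suitable weight vanishes on all these curves (Theorem~\ref{thm:irreducible}).

The weight counts alternating flags, as in the lemmas of Tucker and Ky Fan \cite{Fan}. We choose it using the polynomial partitions of Guth and Katz \cite{GK}, together with an ordering modelled on the spanning trees of Chazelle and Welzl \cite{CW}, in the version of Kaplan, Matou\v sek and Sharir \cite{KMS}.

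\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects the background. Section~\ref{sec:weight} defines the weight and proves that its sum is odd. Section~\ref{sec:topology} studies the topology of curves of nonzero weight. In Section~\ref{sec:irreducible} we choose the weight, exclude reducible curves, and deduce Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
{\bf(1)} We put $N=d(d+3)/2$, so that $|\bw|=N-\delta$, and $W=\bw\cap\RP$. General position is a Zariski open condition. It includes the requirement that any $\binom{e+2}{2}$ or fewer of the points impose independent conditions on curves of degree $e$. A curve is \emph{$k$-nodal} if it has exactly $k$ singular points, all of them nodes. Irreducibility is over $\mathbb C$.

\smallskip
{\bf(2)} We denote by $\cV$ the set of real nodal curves of degree $d$ through $\bw$ that have at most $\delta$ nodes, all hyperbolic and none in $W$. These curves may be reducible.

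\smallskip
{\bf(3)} We fix a generic affine chart $\R^2\supset W$ and identify it with the upper hemisphere of the double cover $S^2\to\RP$. Paths are put in transversal position whenever we count crossings. Constants in $O(\cdot)$ are absolute.

\subsection{One-parameter families of nodal curves}
We use the theorems of Severi and Zariski, see \cite{Ha,Za}. The $k$-nodal curves of degree $d$ form a smooth variety of dimension $N-k$, along which the smoothing parameters of the nodes are independent. A family of reduced curves with total $\delta$-invariant at least $k$ has dimension at most $N-k$, and in case of equality its general member is $k$-nodal.

\begin{lemma}\label{lem:family}
Let $0\le k<\binom{d-1}2$, and let $\bw'$ consist of $N-k-1$ points in general position. The closure $B$ of the family of irreducible $k$-nodal curves through $\bw'$ is a curve. Each of its members is of one of the following types, and all but finitely many are of the first.
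\begin{enumerate}
\item A $k$-nodal curve, smooth at $\bw'$. Here $B$ has one local branch.
\item A $k$-nodal curve with exactly one point $a\in\bw'$ at a node. Here $B$ has two local branches. Along them $a$ passes through the node, following its two branches respectively.
\item A $(k+1)$-nodal curve, smooth at $\bw'$. The smoothing parameters of its nodes are local coordinates on the linear system through $\bw'$.
\item A reduced curve that is not nodal, is smooth at $\bw'$, and has total $\delta$-invariant $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g'=\binom{d-1}2-k$, so that $|\bw'|=3d+g'-2$. By stable reduction, the geometric genera of the components of a member of $B$ add up to at most $g'$. The support of a nonreduced member would therefore depend on at most $3(d-1)+g'-1<|\bw'|$ parameters. So all members are reduced.

Their total $\delta$-invariant is at least $k$. The reduced curves with this property that are not $k$-nodal form a family of dimension at most $|\bw'|$. Zariski's theorem and generic smoothness give types (3) and (4).

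Finally, consider the smooth variety of irreducible $k$-nodal curves with $|\bw'|$ marked points on the normalization. A general fiber of its evaluation map is a smooth curve. This curve is transversal to the divisors where a marked point lies over a node, and it misses their intersections. This gives types (1) and (2).
\end{proof}

\subsection{Polynomial partitions}

\begin{lemma}[cf.\ \cite{GK,KMS}]\label{lem:partition}
Let $A\subset\RP$ be a finite set in general position and let $L\ge1$. There are real forms $f_1,\dots,f_L$ of even degrees, with total degree $O(2^{L/2})$ and no zeros in $A$, such that each sign vector is taken at $\lfloor|A|/2^L\rfloor$ or $\lceil|A|/2^L\rceil$ points of $A$.
\end{lemma}

\begin{proof}
The polynomial ham sandwich theorem gives a form $f_l$ of even degree $O(2^{l/2})$ that bisects the $2^{l-1}$ sets defined by the preceding forms. Its zeros in $A$ impose independent conditions, so a small perturbation gives it any prescribed signs there.
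\end{proof}

The conclusion is stable under perturbation, so we always take the forms to be generic.

\begin{lemma}\label{lem:order}
Let $A$ be as above and let $u\ge2$. There are a linear order on $A$ and a real curve $Q$ of degree $O(\sqrt u)$ with the following property. Let $Q'$ be the image of $Q$ under a sufficiently small real projective transformation. Let $Y$ be a union of $b\ge1$ closed curves that meet $Q'$ a total of $\nu$ times. Then, after deleting
\[
O\big((\nu+b)(1+|A|/u)\big)
\]
points, $A$ splits into $O(\nu+b\log u)$ intervals, each contained in one component of $\RP\setminus Y$.
\end{lemma}

\begin{proof}
The complement of a curve of degree $D$ in $\RP$ has $O(D^2)$ components. Apply Lemma~\ref{lem:partition} with $u\le2^L<2u$, and group the points into clusters according to the components. There are $O(u)$ clusters, each of size $O(1+|A|/u)$. Choose a representative of each.

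Given $q$ representatives, partition them in the same way, with $2^L$ a small fixed fraction of $q$. This gives at most $q/2$ clusters of size $O(1)$ and uses degree $O(\sqrt q)$. Repeat until $O(1)$ representatives remain, and let $Q$ be the union of the curves from all $O(\log u)$ stages. Order the last representatives arbitrarily. Then go back through the stages, replacing each representative by a list of its cluster.

The clusters are the same for $Q'$. Summed over the stages, $Y$ meets $O(\nu+b\log u)$ components, and at most $\nu+b$ of them belong to the first stage. Call two consecutive points of a list \emph{separated} if they do not lie in one component of $\RP\setminus Y$. Expanding a cluster whose component misses $Y$ does not increase the number of separated pairs. Expanding any other cluster of size $O(1)$ increases it by $O(1)$. The first-stage clusters whose components meet $Y$ are deleted, which does not increase it.
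\end{proof}

\subsection{Three topological facts}\label{sec:facts}
{\bf(1)} A real algebraic set in $\R^n$ given by equations of degree at most $D$ has at most $D(2D-1)^{n-1}$ components \cite{Mil}. A condition $p\ne0$ can be included using one more variable $t$ and the equation $tp=1$.

\smallskip
{\bf(2)} Let $\phi$ be an orientation preserving homeomorphism of the plane without fixed points, and let $R$ be a connected open set with $\phi(R)\cap R=\emptyset$. Then $\phi^n(R)\cap R=\emptyset$ for all $n\ne0$. This is Brouwer's lemma, see \cite[Proposition 1.3]{Fr}.

\smallskip
{\bf(3)} For a graph in $\RP$ with all degrees even, the least number of crossings with a one-sided closed curve avoiding the vertices equals the largest number of edge-disjoint one-sided circuits \cite{Li}. Any two such circuits meet. Hence a union of closed curves with $n$ transversal double points is crossed at most $1+\sqrt{2n}$ times by some one-sided closed curve.

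\section{Weighted count of real curves}\label{sec:weight}

\subsection{Diagrams and tests}

\begin{definition}
A \emph{diagram} $F$ consists of a union $\Gamma\subset\RP$ of smooth closed curves and a sign on each component of the complement of its preimage in $S^2$. The only singularities of $\Gamma$ are transversal double points, called nodes. We require that $W$ lie in the smooth part of $\Gamma$, and that the sign change across every edge. Reversing the signs gives $-F$. Diagrams are considered up to isotopy fixing $W$.
\end{definition}

A real equation of a curve in $\cV$ defines a diagram. Each node of a diagram has two smoothings. A smoothing joins two opposite quadrants, which we call \emph{open}; the other two are \emph{closed}.

Our first aim is to distinguish $F$ from $-F$.

\begin{definition}
A \emph{test} consists of an open set $\Omega\subset\RP$ and one or three points of $\Omega\cap W$, called \emph{anchors}. Its \emph{models} are the following graphs, embedded in $\Omega\cap\R^2$ and meeting $W$ only at their ends.
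\begin{enumerate}
\item For three anchors $(a,b,c)$, a tripod whose legs end at $a,b,c$ and leave the center in counterclockwise order.
\item For one anchor $a$, a \emph{lasso}: a simple loop surrounding $a$, together with an arc joining the loop to $a$.
\end{enumerate}
\end{definition}

Fix a sequence of tests $T_1,T_2,\dots,T_n$ with disjoint sets of anchors. Let $W_j$ be obtained from $W$ by removing the anchors of all tests \emph{after} $T_j$, and put $X_j=\RP\setminus W_j$.

\begin{definition}
Set $P_j^+(F)=1$ if some model of $T_j$ can be homotoped into the positive part of $F$, and $P_j^+(F)=0$ otherwise. During the homotopy the ends are fixed and all other points stay in $X_j$. Positivity is required away from the ends, on the lift to $S^2$ whose ends lie in the upper hemisphere.

Put $P_j^-(F)=P_j^+(-F)$. We say that $T_j$ \emph{decides} $F$ if one of $P_j^\pm(F)$ equals $1$.
\end{definition}

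The values $P_j^\pm$ are invariant under isotopy. They cannot decrease when a node is smoothed, and they do not change when a small empty oval is added.

\begin{lemma}\label{lem:exclusive}
The values $P_j^+(F)$ and $P_j^-(F)$ are not both equal to $1$.
\end{lemma}

\begin{proof}
Otherwise we have two homotoped models $Y^+,Y^-$ in $S^2$, lying in regions of opposite signs.

For lassos, work in the plane $S^2\setminus\{-a\}$. Each loop winds once around $a$. The other lasso is connected, contains $a$, and misses this loop. So each loop winds once around every point of the other. This fails at the point of the two loops farthest from $a$.

For tripods, the region containing $Y^\pm$ also contains an embedded tripod $K^\pm$ with the same ends. The complement of $K^\mp$ is a disc, so $Y^\pm$ is homotopic to $K^\pm$ in $S^2\setminus\{a,b,c\}$, with fixed ends. Since $K^+\cup K^-$ is an embedded theta graph, $K^+$ and $K^-$ have opposite cyclic orders. Yet both are homotopic to counterclockwise tripods.

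To see that this is impossible, put $(a,b,c)=(0,1,\infty)$. On a tripod take the branches of $\arg z$ and $\arg(1-z)$ that vanish at $1$ and $0$, respectively. The limit of their difference at $\infty$ is a homotopy invariant. For embedded tripods it equals $\pm\pi$, according to the cyclic order.
\end{proof}

\subsection{Definition of the weight}
Call $F$ \emph{decided} if some test decides it. In that case let $\ind F$ be the index of the first such test, and put $\lambda(F)=P^+_{\ind F}(F)$. Then $\lambda(F)+\lambda(-F)=1$. Smoothings of a decided diagram are decided, and smoothing does not increase $\ind$. In the rest of this section we compute in $\Z/2$.

\begin{definition}
The \emph{weight} of a decided diagram is $\omega(F)=1$ if $F$ has no nodes. If $F$ has $k\ge1$ nodes, then
\begin{equation}\label{eq:weight}
\omega(F)=\sum_{F'}\lambda(F')\,\omega(F'),
\end{equation}
where $F'$ runs over the $2k$ smoothings of one node of $F$.
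\end{definition}

We have $\sum_{F'}\omega(F')=0$. This is clear for $k=1$, and for $k\ge2$ each double smoothing occurs twice when we substitute \eqref{eq:weight}. It follows by induction that $\omega(-F)=\omega(F)$. It also follows that
\[
\omega(F)=\sum_{F'}\big(\lambda(F')+\lambda(F)\big)\,\omega(F').
\]
A \emph{flag} of $F$ is a sequence $F_0,\dots,F_k=F$ in which $F_{i-1}$ is a smoothing of one node of $F_i$. Thus $\omega(F)$ is the parity of the number of flags along which $\lambda$ alternates. By Lemma~\ref{lem:exclusive}, every such flag satisfies
\begin{equation}\label{eq:increasing}
\ind F_0<\ind F_1<\dots<\ind F_k .
\end{equation}

The next lemma is the reason for omitting the later anchors from $W_j$.

\begin{lemma}\label{lem:four}
Let $F^v$, $v\in\Z/4$, be decided diagrams that coincide outside a disc containing a single point $a\in W$. Suppose that inside the disc each of them is a cross with a node $z$, and that in $F^v$ the point $a$ lies on the $v$-th half-branch. Then $\sum_v\lambda(F^v)\,\omega(F^v)=0$.
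\end{lemma}

\begin{proof}
Let $a$ be an anchor of $T_l$, with $l=0$ if it is not an anchor. Smooth some of the nodes, in the same way for all $v$. The value of $P_j^\pm$ then depends on $v$ as follows.
\begin{enumerate}
\item[(a)] If $j<l$, it is independent of $v$, since $a\notin W_j$.
\item[(b)] If $z$ is smoothed, it depends only on which of the two resulting arcs contains $a$.
\item[(c)] If $z$ is not smoothed and $j>l$, it is independent of $v$. Indeed, a homotoped model can be pushed out of the disc within the quadrants.
\item[(d)] If $z$ is not smoothed and $j=l$, it depends only on which quadrant of sign $\pm$ is adjacent to $a$. Here we push out everything except a terminal arc of the model.
\end{enumerate}
In every case its sum over $v$ is zero.

The product $\lambda\omega$ counts the alternating flags with $\lambda(F_k)=1$. Fix the order of the nodes, their smoothings, and the indices $j_i=\ind F_i$. Put $U_j=1+P_j^++P_j^-$ and $j_{-1}=0$. By monotonicity and Lemma~\ref{lem:exclusive}, the contribution of these data is $\prod_{j\le j_k}\varphi_j$, where
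\[
\varphi_j=U_j(F_i)\quad(j_{i-1}<j<j_i),\qquad
\varphi_{j_i}=P^\pm_{j_i}(F_i)+P^\pm_{j_i}(F_{i+1}).
\]
The sign is $(-1)^{k-i}$, and the last summand is omitted for $i=k$.

Suppose that $z$ is smoothed in $F_t$ but not in $F_{t+1}$. Then $z$ is smoothed in all factors with $j<j_t$, and in none with $j>j_t$. If $l\ge j_t$, then by (a) and (c) only $\varphi_l$ can depend on $v$, and the sum over $v$ is zero. If $l<j_t$, then by (b) and (c) the whole product depends only on the arc of $F_t$ containing $a$. Again the sum is zero.
\end{proof}

\subsection{Parity of the count}

\begin{proposition}\label{prop:parity}
Suppose that all curves in $\cV$ are decided, and that $\omega$ vanishes on the reducible ones. Then the number of $\delta$-nodal curves $C\in\cV$ with $\omega(C)=1$ is odd.
\end{proposition}

\begin{proof}
Add generic real points one at a time to obtain $\bw=\bw_\delta\subset\dots\subset\bw_0$, with $|\bw_k|=N-k$. The set $W$ and the tests remain unchanged. We show by induction that an odd number of $k$-nodal curves in $\cV$ of weight $1$ pass through $\bw_k$. For $k=0$ there is a unique curve.

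Take the family $B$ of Lemma~\ref{lem:family} for $\bw'=\bw_{k+1}$. Lift its real part to the unit sphere in the space of forms, and let $\tau$ be the antipodal map. The lift is a graph, whose vertices we choose to include all members not of type (1). Let $\sigma$ be the $1$-chain with coefficient $\lambda\omega$ on the edges lying in $\cV$, and $0$ on the others. We compute $\partial\sigma$.

At members of type (1) it vanishes. At members of type (2) it vanishes by Lemma~\ref{lem:four}; if $a$ is one of the added points, the four diagrams are simply isotopic.

Consider a member $F$ of type (3). If all its nodes are hyperbolic, the coefficient is $\omega(F)$ by \eqref{eq:weight}, because the smoothings not in $B$ are reducible and have weight zero. Otherwise, there are adjacent edges in $\cV$ only if one node is solitary and the rest are hyperbolic. There are then two such edges. Their diagrams differ by a small empty oval, so they cancel.

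Consider a member of type (4) adjacent to an edge in $\cV$, and a singular point $z$ of it that is not a node. Along the edge, $\delta_z$ hyperbolic nodes converge to $z$, where $\delta_z\ge1$ is the local $\delta$-invariant. In a small disc around $z$, a nearby real curve is a graph with $\delta_z$ four-valent vertices and $2b$ ends, where $b$ is the number of real branches at $z$. If this graph had no cycle through a vertex, we would get $b-1\ge\delta_z\ge\binom b2$, and $z$ would be a node. So such a cycle exists. The disc contains no point of $W$, and Lemma~\ref{lem:cycles}(2) below shows that the edge has weight zero.

Thus $\partial\sigma$ consists of the $(k+1)$-nodal forms of weight $1$ through $\bw_{k+1}$. In particular, $\sigma+\tau\sigma$ is a cycle. Write $\bw_k=\bw_{k+1}\cup\{q\}$, and let $\sigma'$ be the part of this cycle where the form is positive at $q$. The hyperplane of forms vanishing at $q$ is transversal to $B$. By induction, $\partial\sigma'$ consists of an odd number of antipodal pairs. The chain $\sigma+\sigma'$ is $\tau$-invariant, so its boundary consists of an even number of pairs. Hence $\partial\sigma$ consists of an odd number of pairs.
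\end{proof}

\section{Topology of curves of nonzero weight}\label{sec:topology}

In this section we fix a flag $F_0,\dots,F_k$ satisfying \eqref{eq:increasing}. We denote the underlying curves by $\Gamma_0,\dots,\Gamma_k=\Gamma$, and the node of $\Gamma_i$ that is smoothed in $\Gamma_{i-1}$ by $x_i$. The flag determines the open quadrants at every node.

For $j=\ind F_{i-1}$, the test $T_j$ decides $F_{i-1}$ but not $F_i$. Let $\Omega_i$ be its open set, $a_i$ its first anchor, and $\Sigma_i=X_j$. Then $\Sigma_1\supset\dots\supset\Sigma_k$. The universal cover $\wt\Sigma_i$ is a plane, and its deck group is torsion free. A \emph{region} of $\wt\Gamma_l$ is a component of the complement of the preimage $\wt\Gamma_l$ of $\Gamma_l$ in this plane. Bounded means relatively compact. A lift of a closed curve is a closed curve or a proper line.

\subsection{Paths and cycles}

\begin{lemma}\label{lem:paths}
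For each $i$ there is a path $\alpha_i$ from $a_i$ to an anchor of the same test such that:
\begin{enumerate}
\item it is homotopic in $\Sigma_i$, with fixed ends, to a path in $\Omega_i$;
\item its interior meets $\Gamma$ only at nodes $x_l$ with $l\ge i$, where it passes from one open quadrant to the other;
\item a lift $\wt\alpha_i$ to $\wt\Sigma_i$ visits pairwise distinct regions $R_0,\dots,R_p$ of $\wt\Gamma_i$, with $p\ge1$, and passes from each to the next through a lift of $x_i$.
\end{enumerate}
The regions $R_0$ and $R_p$ are unbounded.
\end{lemma}

\begin{proof}
Take a homotoped model missing $\Gamma_{i-1}$. For a tripod, consider the two paths in it from $a_i$ to the other anchors. For a lasso, consider the path that goes from $a_i$ around the loop and back.

Suppose that the lift of each of these paths begins and ends in the same region of $\wt\Gamma_i$. Joining the ends within that region, we homotope the model off $\Gamma_i$. This is impossible, since the test does not decide $F_i$. So one lifted path begins and ends in different regions. Shortcut its repeated visits to regions, and project it to obtain $\alpha_i$. The first and last regions are unbounded because the anchors are punctures of $\Sigma_i$.
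\end{proof}

We denote by $\beta_i$ the initial part of $\alpha_i$, up to its first passage through $x_i$.

\begin{lemma}\label{lem:cycles}
Let $l\le i$, and let $\gamma$ be a simple closed curve in $\wt\Gamma_l\subset\wt\Sigma_i$.
\begin{enumerate}
\item At each of its nodes, $\gamma$ turns around a closed quadrant. In particular, distinct simple closed curves have no common edge.
\item If $\gamma$ contains a node, it contains two distinct nodes lying over the same node of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\gamma$ passes a node in any other way, it encloses an open quadrant. So it suffices to show that no bounded region of $\wt\Gamma_l$ contains an open quadrant. A bounded region in $\wt\Sigma_i$ maps onto a bounded region in $\wt\Sigma_l$, so we may take $i=l$. We use induction on $l$.

Let $\Delta$ be a counterexample. It contains an open quadrant at a lift of $x_l$, since otherwise it would give a counterexample for $\wt\Gamma_{l-1}$. Hence every lift of $x_l$ has an open quadrant in a translate of $\Delta$. Follow $\wt\alpha_l$. As $R_0$ is unbounded, $R_1$ is a translate of $\Delta$. Therefore $p\ge2$, and $R_1$ contains open quadrants at two different lifts of $x_l$. A bounded region has trivial stabilizer, so these lie over different quadrants at $x_l$. Then both open quadrants at every lift of $x_l$ lie in bounded regions, contrary to the unboundedness of $R_0$.

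(2) By (1), $\gamma$ comes from a circle in $\wt\Gamma_0$. This circle projects bijectively to an oval of $\Gamma_0$ that is contractible in $\Sigma_i$. Let $x_s$ be the node of least index in the image of $\gamma$, and suppose that $\gamma$ contains only one lift of it. In $\Gamma_s$, the oval is then a loop at $x_s$ with no other nodes, and it is contractible in $\Sigma_s$. Running alongside its lift, we connect the two open quadrants at a lift of $x_s$ within one region of $\wt\Gamma_s$. This contradicts Lemma~\ref{lem:paths}(3).
\end{proof}

\subsection{Location of the nodes}
We now smooth the nodes in the order $x_k,\dots,x_1$. \emph{Step $i$} replaces $\Gamma_i$ by $\Gamma_{i-1}$ in the surface $\Sigma_i$. Between steps, the surface is enlarged.

Let $f:\R/\Z\to\RP\setminus W$ be a closed curve. We allow finitely many \emph{marks} on $\R/\Z$, present from the start or added during the steps, whose images stay off the diagram from then on. Two lifted marks in $\R$ are \emph{equivalent} if a lift of $f$ to the current universal cover sends them to the same region of the current diagram. This relation only becomes coarser with time. A step is \emph{merging} if it makes two previously present, inequivalent lifted marks equivalent. A mark is \emph{independent} if it is present from the start, or if after the step that adds it none of its lifts is equivalent to a lift of an older mark.

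\begin{lemma}\label{lem:merging}
The number of merging steps is at most four times the number of independent marks.
\end{lemma}

\begin{proof}
The group $2\Z$ acts on the equivalence classes. Its generator corresponds to an orientation preserving deck transformation. By Section~\ref{sec:facts}(2), each orbit is either free or a single class. Consider the number of orbits plus the number of free orbits. An independent mark increases this quantity by at most $4$, and other marks do not increase it. Every proper coarsening decreases it, since it either unites two orbits or collapses a free one.
\end{proof}

\begin{lemma}\label{lem:location}
Let $Z\subset\RP\setminus W$ be a closed curve that avoids the nodes and crosses $\Gamma$ transversally $\iota$ times. There are at most $4\iota$ indices $i$ for which $Z\cap\Omega_i=\emptyset$ and $\beta_i$ crosses $Z$ an odd number of times.
\end{lemma}

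\begin{proof}
For such an $i$, some lift of $Z$ is crossed an odd number of times by $\wt\beta_i$. By Lemma~\ref{lem:paths}(1), it is crossed an even number of times by $\wt\alpha_i$. So it meets both $R_0$ and some $R_s$ with $s>0$. In particular $\iota>0$. Place a mark on each of the $\iota$ arcs into which $\Gamma$ cuts $Z$. Then step $i$ is merging, and Lemma~\ref{lem:merging} applies.
\end{proof}

\subsection{Nodes on a component}
Suppose that $\Gamma$ is the real part of a curve $E\cup C'\in\cV$, where $E=\{G=0\}$ is a real irreducible component of degree $e$. Call the points of $E\cap C'$ \emph{mixed nodes}. Let $S$ be the number of indices $i$ for which $\Omega_i$ meets $\R E$.

Let $x_i$ be a mixed node with $\Omega_i\cap\R E=\emptyset$, and lift $\beta_i$ to $S^2$. Near the end of the lift, $G$ takes opposite signs on the two sides of the curve $G=0$. The \emph{side of $x_i$} is the side of $\R E$ on which this sign agrees with the sign at the start of the lift.

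\begin{proposition}\label{prop:links}
All but $O(S+e^2)$ mixed nodes $x_i$ are joined to a mixed node $x_l$ with $l>i$ by an edge of $\Gamma$ contained in $\R E$, in such a way that the sides of $x_i$ and $x_l$ are defined and are opposite along this edge.
\end{proposition}

\begin{proof}
Let $M$ be the real part of the normalization of $E$. It consists of at most $e^2$ circles. Perform the smoothings in small discs, using chords that join adjacent ends of the branches. Call the branches of $\R E$ in these discs \emph{gates}, and regard them as intervals of $M$. Once a node is smoothed, the interiors of its gates lie off the diagram.

There are $O(e^2)$ points of $W$ on $E$. Push $\R E$ off each of them by a small \emph{detour} whose interior misses $\Gamma$. This gives a map $f:M\to\RP\setminus W$. By Lemma~\ref{lem:paths}, if $\Omega_i\cap\R E=\emptyset$, then
\begin{equation}\label{eq:even}
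\text{$\wt\alpha_i$ crosses each lift of $f$ an even number of times,}
\end{equation}
and all these crossings lie in gates of nodes $x_l$ with $l\ge i$.

\smallskip
\emph{1. The dead set.} As the steps proceed, we enlarge a \emph{dead} subset of $M$. Initially it consists of the detours. It will always be a union of circles and intervals containing the gates of all smoothed nodes. Each dead interval will begin and end with a detour or such a gate. It will also have a \emph{bypass}: a path homotopic to it in the current surface, with the same germs at the ends, whose interior misses the current diagram. A detour or a smoothed gate is its own bypass.

Fix \emph{breaks} on $M$, namely the preimages of the nodes of $E$ and one further point on each circle, outside the gates and detours. The components of the complement of the dead set and the breaks are called \emph{pieces}. Each piece maps injectively into the current diagram. Let $\kappa$ be the number of pieces. Initially $\kappa=O(e^2)$.

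At step $i$, we first add the gates of $x_i$, if any, to the dead set. We do nothing more if $x_i$ is not mixed, if its gate was already dead, or if $\Omega_i$ meets $\R E$. These steps increase $\kappa$ by $O(S+e^2)$ in total.

In the remaining case $\kappa$ has increased by $1$. Let $\wt E$ be the lift of $f$ through the end $\wt x$ of $\wt\beta_i$. By \eqref{eq:even}, $\wt\alpha_i$ crosses some dead interval of $\wt E$, other than the gate at $\wt x$, an odd number of times. It therefore meets the bypass of that interval. Choose a dead interval $I$ of $\wt E$, other than the gate at $\wt x$, whose bypass meets $\wt\alpha_i$. If possible, take $I$ to be another lift of the same gate. Let $t\ge1$ be the number of pieces on $\wt E$ between $\wt x$ and $I$. We show in part 2 that
\begin{equation}\label{eq:trap}
\text{these $t$ pieces contain at most $8(t-1)$ mixed nodes.}
\end{equation}

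Suppose first that the stretch from the gate at $\wt x$ to $I$, inclusive, contains no second lift of this gate. It then projects to an interval of $M$, which we declare dead. Its bypass follows the gate, then $\wt\alpha_i$, then the bypass of $I$. The net change of $\kappa$ is $1-t$. We call such a step \emph{short} if $t=1$.

Otherwise we declare the whole circle dead. Suppose that it had $t_0$ pieces, containing $n_0$ mixed nodes. The stretch covers the circle at least $s$ and at most $s+1$ times, for some $s\ge1$. By \eqref{eq:trap} we have $sn_0\le8(s+1)t_0$, so $n_0\le16t_0$. The net change of $\kappa$ is $1-t_0$, and this case occurs at most $e^2$ times.

Since $\kappa\ge0$, the numbers $t-1$ from the first case and $t_0$ from the second add up to $O(S+e^2)$. Consequently, all but $O(S+e^2)$ mixed nodes are smoothed at short steps.

\smallskip
\emph{2. Proof of \eqref{eq:trap}.} Follow $\wt E$ from $\wt x$ towards $I$, using bypasses in place of dead intervals. Continue along the bypass of $I$ to $\wt\alpha_i$, and return along $\wt\alpha_i$. The resulting closed path $\gamma$ meets $\wt\Gamma_{i-1}$ only in the closures of the $t$ pieces. Call these pieces, shortened slightly at the breaks, and the nodes at the breaks \emph{terminals}. There are at most $2t-1$ terminals, and they are disjoint.

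At a mixed node on one of the pieces, $\gamma$ has odd winding number on one side. Leave the node on that side and go straight along $\wt\Gamma_{i-1}$ until meeting $\gamma$ again. This must happen, since the set of points with odd winding number is bounded. By Lemma~\ref{lem:cycles}, the resulting path is embedded. It cannot end on the piece where it started. Otherwise we would obtain a simple closed curve that can turn only at the two ends of the path. By Lemma~\ref{lem:cycles}, these ends would be distinct lifts of one node, whereas a piece projects injectively.

We thus obtain paths joining distinct terminals. Any two of them coincide or are edge-disjoint, and each arises from at most two mixed nodes. By Lemma~\ref{lem:cycles}(1), the union of these paths and the terminals is a graph whose cycles are pairwise edge-disjoint. This remains true when each terminal is contracted to a point. In such a graph, any two vertices can be separated by deleting at most two edges. So all terminals can be separated by deleting at most $2(2t-2)$ edges. Each path uses a deleted edge, and \eqref{eq:trap} follows.

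\smallskip
\emph{3. The sides.} At a short step, a piece without nodes joins the gate of $x=x_i$ to an end of a dead interval. Each end is used in this way at most once. So, with $O(e^2)$ exceptions, this end is the gate of a mixed node $y=x_l$ with $l>i$. We then say that $x$ is \emph{attached} to $y$.

In this case the rest of $\gamma$, outside the piece, is connected and misses $\wt\Gamma_{i-1}$. The sign of the diagram is constant on it. Hence the open quadrants at $x$ and at $y$ that are adjacent to the edge $xy$ lie on the same side of this edge. We call it the \emph{contact side} of $x$.

Mark the center of each gate when its node is smoothed. The marks of attached nodes are not independent. By Lemma~\ref{lem:merging}, applied to each circle of $M$, there are $O(S+e^2)$ merging steps.

Suppose that $x=x_i$ is attached to $y$ and that step $i$ is not merging. We claim that the side of $x$ is opposite to its contact side. On a lift $\wt E'$ of $f$, consider the older marks crossed by $\wt\alpha_i$. Consider also the lifts of $y$ next to those passages of $\wt\alpha_i$ through lifts of $x$ that lie on $\wt E'$. All these marks are equivalent after the step, hence also before it. So they lie in one region $R(\wt E')$ of $\wt\Gamma_i$. There are three cases.
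\begin{itemize}
\item $\wt E'$ contains no passage. Then its crossings with $\wt\alpha_i$, whose number is even, lie either all on $\wt\beta_i$ or all off it.
\item $\wt E'$ contains a passage other than the first. Then $R(\wt E')\ne R_0$, so $\wt\beta_i$ does not cross $\wt E'$.
\item $\wt E'=\wt E$. By the choice of $I$, it contains only the first passage. It has an odd number of other crossings. They all lie in $R(\wt E)$, which contains the open quadrant at $\wt x$ on the contact side.
\end{itemize}
Thus $\beta_i$ crosses $\R E$ an odd number of times before reaching $x$ exactly when it arrives from the contact side. This proves the claim.

Finally, suppose that $y$ is also attached to a node, and that its step is not merging. This attachment uses the other edge of $\R E$ at $y$. The two open quadrants at $y$ are opposite, so the contact sides of $x$ and $y$ are opposite. By the claim, so are their sides. At most two nodes are attached to any given node, so we have excluded only $O(S+e^2)$ mixed nodes.
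\end{proof}

\section{Irreducibility}\label{sec:irreducible}

We choose constants in the following order: a small absolute constant $\theta>0$, a large integer $h=h(\varepsilon,\theta)$, a small $\eta>0$, and a small $c\le\eta$. Constants in $O_*(\cdot)$ may depend on $\varepsilon,\theta,h$, but not on $\eta$ or $c$. We assume that $d$ is large in terms of all these choices and that $1\le\delta\le c\,d^{3/2}/\log d$. Put $J=\eta d^{3/2}$.

\subsection{Choice of the tests}

\begin{lemma}\label{lem:classes}
The curves in $\cV$ define at most $d^{O(\delta)}$ diagrams.
\end{lemma}

\begin{proof}
Fix $k\le\delta$. Consider tuples consisting of a real form through $\bw$ and $k$ points of $S^2$ that represent distinct nodes of it outside $W$. Each node gives a smooth local branch of the discriminant, and any further singular point gives another branch. So the curve is $k$-nodal exactly when some $k$-th derivative of the discriminant does not vanish.

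With this condition, the tuples form a set described by equations and one inequation, of degree $d^{O(1)}$, in $O(\delta)$ variables. By Section~\ref{sec:facts}(1) it has $d^{O(\delta)}$ components. Along each component, the real curve moves by an isotopy fixing $W$.
\end{proof}

Choose a representative in $\cV$ of each diagram, taking a reducible one whenever possible. All auxiliary curves below are generic with respect to these finitely many representatives.

Let $L$ be maximal with $h2^L\le|W|$, and apply Lemma~\ref{lem:partition} to a subset $W'\subset W$ of size $h2^L$. For large $h$, the curve $H=\{f_1\cdots f_L=0\}$ satisfies
\begin{equation}\label{eq:degree}
\deg H=O(d/\sqrt h)\le\theta^2d,\qquad 2^L\ge\varepsilon d^2/(2h).
\end{equation}
A \emph{cell} is the open set on which $f_1,\dots,f_L$ have prescribed signs. Each cell contains $h$ points of $W'$, so it carries at most $h^3$ tests with anchors in $W'$.

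\begin{lemma}\label{lem:random}
One can select at most $6J$ cells, and one test in each, so that:
\begin{enumerate}
\item every curve in $\cV$ is decided, whatever the order of the tests;
\item if $E$ is a real component of degree $e$ of a curve in $\cV$, then $\R E$ meets $O_*(eJ/d+e^2\log d)$ selected cells.
\end{enumerate}
\end{lemma}

\begin{proof}
Select each cell independently with probability $J/2^L$, and choose a test in it uniformly at random.

Cut the real part of a representative at its nodes, at $H$, and at the line at infinity. We obtain some uncut ovals and at most $2\delta+d(\deg H+1)=O(d^2/\sqrt h)$ arcs. Call a cell \emph{good} if it contains a point of $W'$ on an uncut oval, or three points of $W'$ on one arc. A good cell has a test with a model that meets the curve only at its ends: take a lasso just outside the oval, or a tripod along one side of the arc.

Any other cell contains at least $h/2$ arcs. So there are $O(d^2/h^{3/2})$ such cells, and by \eqref{eq:degree} at least half of the cells are good when $h$ is large. The probability that no selected test has a model as above is at most $\exp(-J/(2h^3))$. If $c$ is small compared with $\eta/h^3$, then by Lemma~\ref{lem:classes} statement (1) holds with probability tending to $1$.

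For (2), note that $\R E$ has no isolated points. So a small perturbation of it still meets all the cells that it meets. We may therefore consider only smooth curves of degree $e$ transversal to $H$. They form the complement of a hypersurface of degree $d^{O(1)}$ in a space of dimension $O(e^2)$. The set of cells met by the curve is constant on each component of this complement, so there are $d^{O(e^2)}$ such sets.

By the theorems of B\'ezout and Harnack, each set has at most $e\deg H+e^2$ cells. The expected number of selected ones is $O_*(eJ/d)$. A sum of independent indicator variables is at least $s$ with probability at most $2^{-s}$, provided that $s$ is at least six times its mean. Summing over all sets and all $e\le d$, we see that (2) holds with probability tending to $1$. The same estimate gives the bound $6J$.
\end{proof}

\begin{Construction}\label{con:tests}
Select tests as in Lemma~\ref{lem:random}, and let $A$ be the set of their first anchors. Apply Lemma~\ref{lem:order} to $A$ with $u=d$, and number the tests in the resulting order. We denote the resulting curve by $Q$. Its degree is at most $C_0\sqrt d$, where $C_0$ is an absolute constant.
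\end{Construction}

\subsection{Vanishing on reducible curves}

\begin{theorem}\label{thm:irreducible}
For the tests of Construction~\ref{con:tests}, every reducible curve in $\cV$ has weight zero.
\end{theorem}

\begin{proof}
Suppose that a reducible representative has nonzero weight. Choose a flag satisfying \eqref{eq:increasing}, and use the notation of Section~\ref{sec:topology}. Let $E$ be a component of least degree $e$. It is real, since it meets the other components in hyperbolic nodes. The number of mixed nodes is
\begin{equation}\label{eq:mixed}
m=e(d-e)\ge ed/2 .
\end{equation}
As $m\le\delta$, we have $e\log d\le2\eta\sqrt d$. Lemma~\ref{lem:random} gives $S+e^2=O_*(\eta e\sqrt d)$.

Call the edges given by Proposition~\ref{prop:links} \emph{links}, one for each nonexceptional mixed node, and direct each towards its end of smaller index. The links form directed paths in $\R E$, which we call \emph{runs}. Each run starts at one of the $O_*(\eta e\sqrt d)$ exceptional nodes, and at most two runs start at any node. We will show that there are too few links.

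\smallskip
\emph{1. A sign function.} Take $\mu=\lfloor\theta^2\sqrt d/C_0\rfloor$ images of $Q$ under small generic projective transformations. Their union with $H$ has degree at most $2\theta^2d$. Together with $\Gamma$, it has at most
\[
\delta+2\theta^2d^2+2\theta^4d^2\le5\theta^2d^2
\]
double points. By Section~\ref{sec:facts}(3), some one-sided closed curve $Z\subset\RP\setminus W$ crosses this whole union at most $4\theta d$ times. In particular, it crosses one of the images $Q'$ only $O_*(\sqrt d)$ times.

Let $\zeta$ be a sign function on $S^2$ that changes exactly across the preimage of $Z$. It is odd, since $Z$ is one-sided. Hence $\xi=\zeta^e\sign G$ is a well defined, locally constant function on $\RP\setminus(\R E\cup Z)$.

\smallskip
\emph{2. Sectors.} Put $q=\lfloor\theta e\rfloor$. Draw $q$ generic lines through a common point so that the $q$ sectors between them contain equal numbers of exceptional nodes, up to rounding. If $q=0$, the whole plane is the only sector. Remove the links that cross the lines. Each line meets $E$ in at most $e$ points. So each sector now contains $O_*(\eta\sqrt d+e)=O_*(\eta\sqrt d)$ runs.

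Apply Lemma~\ref{lem:order} to $Q'$ and to the union $Y$ of $\R E$, $Z$ and the lines. Here $b=O(e^2)$ and $\nu=O_*(e\sqrt d)$. After deleting $O_*(\eta ed)$ anchors, we split $A$ into $O_*(e\sqrt d)$ intervals. Each interval lies in one sector, and $\xi$ is constant on it.

\smallskip
\emph{3. Bad links.} Call a node $x_i$ \emph{bad} in each of the following cases.
\begin{itemize}
\item The cell $\Omega_i$ meets $Z$ or one of the lines. Distinct nodes have distinct cells, so this happens at most $4\theta d+1+q(\deg H+1)$ times.
\item The cell misses these curves, but $\beta_i$ crosses one of them an odd number of times. By Lemma~\ref{lem:location}, this happens at most $16\theta d+4qd$ times.
\item The anchor $a_i$ was deleted.
\end{itemize}
Call a link \emph{bad} if it has a bad end, or if it crosses $Z$ or a line. There are $O(\theta ed)+O_*(\eta ed)$ bad links.

\smallskip
\emph{4. Good links.} Consider any other link, from $x_l$ to $x_i$. The paths $\beta_l$ and $\beta_i$ cross each line an even number of times, so $a_l$ and $a_i$ lie in the sector of the link. They also cross $Z$ an even number of times. So the side of $x_i$ is the side of $\R E$ on which $\xi=\xi(a_i)$, and likewise for $x_l$. These sides are opposite and the link misses $Z$. Therefore $\xi(a_l)\ne\xi(a_i)$, and the two anchors lie in different intervals.

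Along a run, the anchors decrease in the order of $A$. So the number of good links in a run is at most the number of intervals in its sector. Summing over the sectors, we find at most
\[
O_*(\eta\sqrt d)\cdot O_*(e\sqrt d)=O_*(\eta ed)
\]
good links.

Altogether, $m\le O(\theta ed)+O_*(\eta ed)$. We choose $\theta$ so that the first term is less than $ed/4$, and then $\eta$ so that the second is. This contradicts \eqref{eq:mixed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\delta=0$, the unique curve through $\bw$ is smooth and real. By decreasing $c$, we may assume that $d$ is large whenever $\delta\ge1$. Lemma~\ref{lem:random} and Theorem~\ref{thm:irreducible} verify the assumptions of Proposition~\ref{prop:parity}. So $\cV$ contains a $\delta$-nodal curve of weight $1$, and by Theorem~\ref{thm:irreducible} it is irreducible.
\end{proof}

\end{document}
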